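\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\git}{/\!/}
\newcommand{\JK}{\mathrm{JK}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ep}{\varepsilon}

\title{Residue formulae for critical loci in GIT quotients of linear spaces, with all poles.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Jeffrey--Kirwan residue formula for the virtual invariants (DT, $\chi_y$, Ell) of the critical locus $X$ of a potential on a GIT quotient of a linear space, including the poles given by the roots. These poles may collide with those given by the weights, and the quotient may have strictly semistable points, provided that $X$ avoids them. The formula holds pole by pole. At non-projective poles it involves an explicit deformation, which we show cannot be avoided.
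\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
Supersymmetric localization expresses elliptic genera and Witten indices of gauge theories as sums of Jeffrey--Kirwan residues \cite{BEHT,CS,HKY,BMP}. The integrand $Z$ has poles along two families of hyperplanes, one indexed by the weights of the matter representation and one by the roots of the gauge group. The sum is expected to compute virtual invariants of the critical locus of the potential. Ontani \cite[Theorem 5.1]{O1} proved a formula of this kind, using the weight hyperplanes only, under two main assumptions:
\begin{itemize}
\item[(a)] the ambient quotient has no strictly semistable points;
\item[(b)] no root hyperplane passes through a stable isolated intersection of weight hyperplanes.
\end{itemize}
In addition, his symmetry torus is $\C^*$, the potential has nonzero degree, and the residues are defined only where the weights lie in an open half-space.

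Assumption (b) cannot be arranged by choosing generic R-charges: for the Hilbert scheme of $n\ge4$ points on $\mathbb A^3$ it always fails. Nor can it simply be deleted, since the formula may then assign the value $1/2$ to a reduced point. The purpose of this paper is to remove all these restrictions. The data are
\begin{enumerate}
\item a connected reductive group $G$, a torus $S$ and a representation $V$ of $G\times S$;
\item a character $\xi$ of $G$, defining the GIT quotient $V\git G$;
\item a $G$-invariant polynomial $\varphi$ on $V$ of $S$-weight $d$, possibly with $d=0$.
\end{enumerate}
We assume only that
\begin{itemize}
\item[(H1)] the semistable \emph{critical} points of $\varphi$ have finite stabilizers in $G$;
\item[(H2)] the fixed locus $(V\git G)^S$ is proper.
\end{itemize}
Condition (H1) says that $X=[\mathrm{Crit}(\varphi)^{ss}/G]$ is a Deligne--Mumford stack, which is needed to define its virtual class. Condition (H2) is the properness hypothesis of \cite{O1}.

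Let $I(X)$ be the Donaldson--Thomas invariant, the virtual Hirzebruch genus or the virtual chiral elliptic genus of $X$. Let $\mathfrak M$ be the set of isolated intersections of weight \emph{and} root hyperplanes. Shifting all R-charges by $\ep$, and $d$ by $\delta$, splits a point $P\in\mathfrak M$ into nearby poles. Consider the sum of their JK residues, taken with respect to a small generic perturbation $\eta$ of $\xi$.

\begin{theorem*}[\ref{main}]
For each $P\in\mathfrak M$ this sum is holomorphic at $\ep=\delta=0$. Its value $\Res_P$ there is an explicit multiple of the virtual contribution of the fixed locus of $X$ labelled by $P$, and
\[
I(X)=\frac1{|W|}\sum_{P\in\mathfrak M}\Res_P,
\]
where $W$ is the Weyl group. If the weights and roots through $P$ lie in an open half-space, then $\Res_P$ is the JK residue of the undeformed function $Z$ at $P$. Under assumption (a), the deformed poles on root hyperplanes have zero residue.
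\end{theorem*}

Thus the prescription of \cite{BEHT} is correct at every pole where it is defined. Its agreement with virtual localization is raised as a question in \cite[Section 2]{BY}. The qualifications left in the theorem are necessary.
\begin{itemize}
\item The deformation cannot be omitted at the other poles. There is an example where $X$ is a reduced point and $Z$ is identically zero.
\item For homogeneous $\varphi$, (H2) can be replaced by properness of $X^S$ (Corollary \ref{homog}). For general $\varphi$ it cannot be replaced even by properness of $X$.
\end{itemize}

Equivariant versions of the formula of \cite{JK} for noncompact quotients satisfying (a) are due to Martens \cite{Ms}, Szil\'agyi \cite{Sz} and Ontani \cite{O1,O2}. Under (a), a formula with the weight hyperplanes alone can be obtained from these works for generic parameters and then specialized, and we do not regard that step as new. The main points here are the treatment of the root poles and the removal of (a). Virtual classes that descend from an equivariant obstruction theory are treated in \cite{O3}. The obstruction bundle of $X$ is instead the kernel of $V^\vee\to\fg^\vee$, and this is where the root poles come from.

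The proof adds to $V$ the adjoint field $\sigma$ of the vector multiplet and imposes $\sigma v=0$, as the physics suggests. We show that the integrand is then a class supported, modulo unstable points, on the null cone, and we prove a residue formula for such classes. Several ideas are borrowed: Kempf's parabolic is used to study fixed loci in \cite{BF}; the description of classes on the unstable locus goes back to \cite{ES}; the moment map argument in the appendix adapts that of \cite{Ma}; perturbed levels on singular quotients appear in \cite{JKKW}; and Lemma \ref{cosection} uses the construction of \cite{KL}. Perturbing degenerate poles is common practice in physics \cite{BMP,BBPT}.

The paper is arranged as follows.
\begin{itemize}
\item Section \ref{how} gives the recipe for applying the formula.
\item Section \ref{linear} attaches to each pole a representation of a subgroup of $G$ and studies stability in it.
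\item Section \ref{loc} proves the residue formula for classes supported on the null cone.
\item Section \ref{virtual} states and proves the main theorem.
\item Section \ref{ex} contains the counterexamples and some applications.
\end{itemize}

\section*{Notation.}
\noindent\textbf{Groups.} $T\subset G$ is a maximal torus of dimension $k$, with Lie algebra $\ft$, cocharacter lattice $\Lambda$ and roots $\Phi$. We write $V=\bigoplus_iV_i$ as a sum of lines of $T$-weight $\rho_i$ and $S$-weight $R_i$. We fix $s\in\operatorname{Lie}S$ such that $m(s)\notin2\pi i\mathbb Q$ for every nonzero weight $m$ of $S$. Weights of $S$ are identified with their values at $s$, so $R_i$ and $d$ are complex numbers. We call $\xi$ \emph{regular} if all points of $V^{ss}$ have finite stabilizers.

\noindent\textbf{Theta functions.} To DT, $\chi_y$ and Ell we attach, respectively,
\[
\vartheta(x)=x,\qquad e^{x/2}-e^{-x/2},\qquad (e^{x/2}-e^{-x/2})\prod_{n\ge1}\frac{(1-q^ne^x)(1-q^ne^{-x})}{(1-q^n)^2}.
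\]
The variable $q$ is formal, and statements about Ell are meant coefficientwise. In the first case put $\mathbb T=\ft$, and let $a\equiv b$ mean $a=b$. In the other two put $\mathbb T=\ft/2\pi i\Lambda\simeq T$, and let $a\equiv b$ mean $a-b\in2\pi i\mathbb Z$.

\noindent\textbf{Intersection theory.} Equivariant Chow groups \cite{EG} have complex coefficients, and an invariant subvariety of dimension $j$ has its class in $A_j$. For a representation $M$, the product of its weights is $e(M)$. Integrals are taken over stacks, so a point with automorphism group $\Gamma$ has degree $1/|\Gamma|$.

\section{How to apply the formula.}\label{how}
\begin{enumerate}
\item Form the meromorphic function on $\mathbb T$
\[
Z(u)=\frac1{\vartheta(d)^k}\prod_{\alpha\in\Phi}\frac{\vartheta(\alpha(u))}{\vartheta(d-\alpha(u))}\prod_i\frac{\vartheta(d-R_i-\rho_i(u))}{\vartheta(R_i+\rho_i(u))}.
\]
After rescaling $u$, these are the three integrands of \cite{O1}. Let $Z_{\ep,\delta}$ be obtained by replacing each $R_i$ with $R_i+\ep$, and $d$ with $d+\delta$. It makes sense even if $d=0$.
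\item Give the hyperplane $\rho_i(u)+R_i\equiv0$ the \emph{charge} $\rho_i$, and the hyperplane $\alpha(u)\equiv d$ the charge $\alpha$. For $P\in\mathbb T$, let $\mathfrak A_P$ be the list of charges of the hyperplanes through $P$, together with $k$ zeros if $d=0$. Let $\mathcal W_P$ be the sublist coming from $V$. A list is \emph{projective} if it lies in an open half-space. The finite set of \emph{poles} is
\[
\mathfrak M=\{P\in\mathbb T:\mathfrak A_P\text{ spans }\ft^\vee\}.
\]
\item Choose a real covector $\eta$ such that the half-open segment $(\xi,\eta]$ meets no proper subspace spanned by weights and roots.
\item For $P\in\mathfrak M$ and small generic $(\ep,\delta)$, set
\begin{equation}\label{sum}
\Sigma_P(\ep,\delta)=\sum_{P'}\JK_{P'}^{\mathfrak A_{P'}}(Z_{\ep,\delta},\eta),
\end{equation}
where $P'$ runs over the poles of the shifted arrangement that tend to $P$. All the lists $\mathfrak A_{P'}$ are projective (Section \ref{residues}).
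\item Put $\Res_P=\Sigma_P(0,0)$. Then $I(X)=|W|^{-1}\sum_P\Res_P$.
\end{enumerate}
No deformation is needed if $\mathfrak A_P$ is projective: then $\Res_P=\JK_P^{\mathfrak A_P}(Z,\eta)$. If $\xi$ is regular and only $\mathcal W_P$ is projective, one can use the modified integrand \eqref{natural} instead of deforming.

\section{Actions on linear spaces and their fixed loci.}\label{linear}
\subsection{Instability.}
Let a connected reductive group $L$ with a character $\xi$ act linearly on $N$. A vector $v$ is \emph{unstable} if $\lim_{t\to0}\lambda(t)v$ exists for some cocharacter $\lambda$ with $\langle\xi,\lambda\rangle<0$. Otherwise it is semistable; equivalently, a semi-invariant of weight $\xi^n$ with $n>0$ is nonzero at $v$ \cite{Ki}. The vector lies in the \emph{null cone} $\mathcal N$ if $\lim_{t\to0}\lambda(t)v=0$ for some $\lambda$; equivalently, it maps to the origin of $\operatorname{Spec}\C[N]^L$.

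Let $C\subset N^{ss}$ be closed and invariant, with finite stabilizers. Its orbits are closed, so its points are stable. If moreover $C\subset\mathcal N$, then $[C/L]$ is a proper Deligne--Mumford stack with projective coarse space.

We use Kempf's theorem \cite[Theorem 3.4, Corollary 3.5]{Ke} in the following form. Let $v\in V$ be unstable for $G$, or nonzero and in the null cone of $G$. For each of these two properties there is a parabolic subgroup $\Pi(v)\subset G$ such that:
\begin{itemize}
\item every maximal torus of $\Pi(v)$ contains a cocharacter $\lambda$ that exhibits the property and whose associated parabolic is $\Pi(v)$;
\item $\Pi((g,y)v)=g\Pi(v)g^{-1}$ for all $(g,y)\in G\times S$.
\end{itemize}
In the unstable case one applies the theorem to the point $(v,1)\in V\times\C$ and the closed subset $V\times0$. The second assertion holds because the optimal cocharacters are unchanged by $S$ and by rescaling $\C$.

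\subsection{The representation attached to a pole.}\label{attached}
Fix $P\in\mathbb T$. Let $H_P\subset T\times S$ be the common kernel of the characters $(a,m)$ with $a(P)+m\equiv0$. It surjects onto $S$, by the choice of $s$. Its image in $T$ is the closure of a cyclic group $\langle z\rangle$: this image is a torus in the case of DT, and one can take $z=\exp P$ in the other cases.

Let $L=G_P$ be the identity component of the centralizer of $z$, and let $W_P$ be its Weyl group. Its roots are the $\alpha$ with $\alpha(P)\equiv0$. The following eigenspaces of $H_P$ are representations of $L$:
\[
U=\bigoplus_{\rho_i(P)+R_i\equiv0}V_i,\qquad E=\bigoplus_{\rho_i(P)+R_i\equiv d}V_i,\qquad F=\bigoplus_{a(P)\equiv d}\fg_a.
\]
In the last sum $a$ runs over all weights of $\fg$, including $0$. The weights of $U$ form the list $\mathcal W_P$, and those of $N:=U\oplus F$ form $\mathfrak A_P$. For $v\in U$ and $\sigma\in F$ we have $\sigma v\in E$. Put
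\[
Y=\{(v,\sigma)\in N:\sigma v=0\},\qquad \tau_v=d\varphi_v|_E,\qquad C_P=\mathrm{Crit}(\varphi)\cap V^{ss}\cap U.
\]
Since $H_P$ fixes $v$ and scales $\varphi$ with weight $d$, the form $d\varphi_v$ vanishes on all eigenspaces of $H_P$ other than $E$. So $v\in U$ is critical exactly when $\tau_v=0$. Since $\varphi$ is $G$-invariant,
\begin{equation}\label{orth}
\tau_v(\sigma v)=0.
\end{equation}
Below, semistability and the null cone $\mathcal N$ in $N$ refer to $L$.

\begin{lem}\label{support}
\begin{enumerate}
\item A point $(v,\sigma)\in Y$ is semistable if and only if $v\in V^{ss}$.
\item $Y^{ss}\cap\{\tau=0\}=C_P\times0$ as sets.
\item $Y^{ss}\subset\mathcal N$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(v,\sigma)\in Y$, and suppose that $v$ has one of the two properties in Kempf's theorem. Some $(z,y)\in H_P$ fixes $v$, so $z$ normalizes $\Pi(v)$ and hence belongs to it. Being semisimple, $z$ lies in a maximal torus of $\Pi(v)$, and this torus is contained in $L$. So we may take $\lambda$ in $L$. The stabilizer of $v$ in $G$ also lies in $\Pi(v)$. Therefore $\sigma\in\operatorname{Lie}\Pi(v)$, and $\lim_{t\to0}\lambda(t)\sigma$ exists.

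(1) If $v$ is unstable, this $\lambda$ destabilizes $(v,\sigma)$. If $v$ is semistable, a $G$-semi-invariant that is nonzero at $v$ gives an $L$-semi-invariant that is nonzero at $(v,\sigma)$.

(2) By (1), for a point of the left side $v$ is semistable and critical. Then (H1) forces $\sigma=0$. The converse inclusion follows from (1).

(3) The image of $(V\git G)^S$ in $\operatorname{Spec}\C[V]^G$ is finite by (H2), and it is stable under dilations. So it is contained in the origin. Every semistable $v\in U$ gives a point of $(V\git G)^S$, and thus lies in the null cone of $G$.

Now take $(v,\sigma)\in Y^{ss}$. By the first paragraph, or trivially if $v=0$, the closure of its $L$-orbit contains a point $(0,\sigma_0)$. If $d\ne0$, the identity component of $H_P$ has a cocharacter on which the character $d$ is positive. Its projection to $T\subset L$ contracts $F$ to $0$, so $(v,\sigma)\in\mathcal N$.

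If $d=0$, then $E=U$. The semistable points are dense in $U$ and lie in the null cone of $G$, so $\varphi|_U$ is constant and $\tau=0$. By (2) we get $\sigma=0$, hence $\sigma_0=0$.
\end{proof}

In particular, $[C_P/L]$ is proper. If it is nonempty, then $\mathcal W_P$ spans $\ft^\vee$ and its cone contains $\xi$.

\section{Jeffrey--Kirwan localization with supports.}\label{loc}
In this section $L$ and $N=U\oplus F$ are as above; we also allow $F$ to be replaced by $0$. The torus $D=(\C^*)^2$ acts on $U$ with weight $\ep$ and on $F$ with weight $-\delta$. Fix a Borel subgroup $B\supset T$ of $L$. Let $\Delta$ be the product of the roots of $L$, and $\Delta_+$ the product of the positive ones.

\subsection{Jeffrey--Kirwan residues.}\label{residues}
Let $\mathfrak A$ be a projective list. The residue $\JK_0^{\mathfrak A}(-,\eta)$ is the linear functional on germs with poles along $\mathfrak A$ defined as follows \cite{BV}. It kills the homogeneous components of degree other than $-k$, and the fractions whose denominators do not span $\ft^\vee$. For a basis $a_1,\dots,a_k$ in $\mathfrak A$,
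\[
\JK_0^{\mathfrak A}\Big(\frac1{a_1\cdots a_k},\eta\Big)=
\begin{cases}|\det_\Lambda(a_1,\dots,a_k)|^{-1}&\text{if }\eta\in\sum_j\mathbb R_{>0}\,a_j,\\0&\text{otherwise.}\end{cases}
\]
Residues at other points are defined by translation. They do not change as $\eta$ moves along $(\xi,\eta]$, so we may take $\eta$ as close to $\xi$ as we like. By \cite{SV}, the residue can be computed as a sum over flags. Moreover, if $M$ is a representation of $T$ with weights $\mathfrak A$, the toric orbifold $M\git_\eta T$ is proper and
\[
\int_{M\git_\eta T}g=\JK_0^{\mathfrak A}(g/e(M),\eta)
\]
for every polynomial $g$.

Let $M\subset N$ be a $T\times D$-stable subspace and $g(u,\ep,\delta)$ a holomorphic germ. For generic $(\ep,\delta)$ put
\[
\langle g\rangle_M=\sum_p\JK_p\big(g/e(M),\eta\big).
\]
Here $e(M)$ is the product of the $T\times D$-weights, and $p$ runs over the isolated intersections of their zero sets. Such a point has the form $p=\ep p_1+\delta p_2$, and every charge $a$ through it satisfies $a(p_2-p_1)=1$. So these charges are projective.

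The points $p$ whose charges contain $\eta$ in their cone label the $D$-fixed components of $M\git_\eta T$, as in \cite[Section 3]{O1}. Applying \cite{SV} on each component shows that, for polynomial $g$, the sum $\langle g\rangle_M$ is the equivariant integral of $g$ over $M\git_\eta T$ defined by localization. We record three consequences for polynomial $g$.
\begin{itemize}
\item[(R1)] $\langle g\,e(N/M)\rangle_N=\langle g\rangle_M$.
\item[(R2)] $\langle g\rangle_M=0$ if $\eta$ is outside the cone of the $T$-weights of $M$.
\item[(R3)] If these weights are projective, then $\langle g\rangle_M$ is a polynomial in $(\ep,\delta)$. Its value at the origin is the JK residue at $0$ of $(g/e(M))|_{\ep=\delta=0}$.
\end{itemize}
For a germ $g$, the function $\langle g\rangle_M$ is a holomorphic germ divided by a fixed product of linear forms in $(\ep,\delta)$. It can be computed term by term on the homogeneous components $g_m$ of $g$. Hence:
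\begin{itemize}
\item[(R4)] If all $\langle g_m\rangle_M$ are polynomials, then $\langle g\rangle_M$ is holomorphic at the origin, with value $\sum_m\langle g_m\rangle_M(0,0)$.
\end{itemize}

\subsection{Classes supported on the null cone.}
The next statement requires neither regularity of $\xi$ nor projectivity of the weights.

\begin{pro}\label{integration}
Let $Q\subset N$ be closed and $L\times D$-invariant, with $Q^{ss}\subset\mathcal N$. Let $c\in A_*^{L\times D}(Q)$, and let $\bar c\in\C[u,\ep,\delta]^{W_P}$ be its pushforward to $N$. Then $\langle\bar c\Delta\rangle_N$ is a polynomial in $(\ep,\delta)$.

Suppose that the image of $c$ in $A_*^L(Q^{ss})$ is pushed forward from $c_0\in A_*^L(C)$, where $C\subset Q^{ss}$ is closed and $L$-invariant with finite stabilizers. Then
\[
\langle\bar c\Delta\rangle_N(0,0)=|W_P|\int_{[C/L]}c_0.
\]
\end{pro}
\begin{proof}
Let $N^{us}$ be the unstable locus. By pushing forward, we may assume that $Q=\mathcal N\cup N^{us}$.

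\emph{Step 1: polynomiality.} Consider the following $B\times D$-stable subspaces $M$ of $N$, where $\lambda$ is a dominant cocharacter:
\[
N^{\lambda>0}\quad(\text{first type}),\qquad N^{\lambda\ge0}\text{ with }\langle\xi,\lambda\rangle<0\quad(\text{second type}).
\]
There are finitely many of them. The proper maps $\pi_M:L\times_BM\to N$ cover $\mathcal N$ for $M$ of the first type, and $N^{us}$ for $M$ of the second type. A proper surjection is surjective on Chow groups with our coefficients. So $c$ is a sum of classes $\pi_{M*}g$, with $g\in A^*_{L\times D}(L\times_BM)=\C[u,\ep,\delta]$.

Localization on $L/B$ gives
\[
\overline{\pi_{M*}g}=\sum_{w\in W_P}w\left(\frac{g\,e(N/M)}{\prod_{\alpha>0}(-\alpha)}\right).
\]
By (R1), therefore,
\begin{equation}\label{weyl}
\big\langle\overline{\pi_{M*}g}\,\Delta\big\rangle_N=\sum_{w\in W_P}\big\langle w(g\Delta_+)\big\rangle_{wM}.
\end{equation}
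For $M$ of the first type, every term is a polynomial by (R3). For $M$ of the second type, $\langle\xi,w\lambda\rangle<0$ for all $w$, since $\xi$ is Weyl invariant. The same inequalities hold for $\eta$ near $\xi$, so every term vanishes by (R2). This proves polynomiality, and shows that classes coming from $N^{us}$ contribute zero.

\emph{Step 2: the value at the origin.} The map $c\mapsto\langle\bar c\Delta\rangle_N$ is $\C[\ep,\delta]$-linear. The Chow groups of a principal $D$-bundle are those of its base modulo the Chern classes of the bundle, so
\[
A_*^L(Q)=A_*^{L\times D}(Q)/(\ep,\delta).
\]
The value at the origin thus defines a functional on $A_*^L(Q)$. It vanishes on the image of $A_*^L(N^{us})$. By excision it descends to a functional $J$ on $A_*^L(Q^{ss})$.

For $c$ of dimension $j$, the polynomial $\langle\bar c\Delta\rangle_N$ is homogeneous of degree $\dim L-j$. Hence $J$ vanishes unless $j=\dim L$. The group $A^L_{\dim L}(C)$ is spanned by the classes of orbits \cite{EG}. It remains to prove that $J[Lv]=|W_P|/|\Gamma|$ for $v\in C$ with stabilizer $\Gamma$.

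\emph{Step 3: one orbit.} Moving $v$ in its orbit, we may assume that it lies in a subspace $M$ of the first type. Let $g\in\C[u]$ be the $T$-equivariant class of $\overline{Bv}$ in $M$. The map $L\times_B\overline{Bv}\to\overline{Lv}$ has degree $[\Gamma:\Gamma\cap B]$. By \eqref{weyl} and (R3),
\[
[\Gamma:\Gamma\cap B]\;J[Lv]=\sum_{w\in W_P}\int_{M\git_{w^{-1}\eta}T}g\Delta_+.
\]
Lemma \ref{borel} in the appendix shows that each integral equals $1/|\Gamma\cap B|$.
\end{proof}

\section{Virtual invariants.}\label{virtual}
\subsection{The invariants.}
By (H1), $X$ is the zero locus of $d\varphi$ in the smooth Deligne--Mumford stack $\mathcal A=[V^s/G]$ of stable points. Let $\kappa$ be the character of $S$ of weight $d$. Then $X$ has a perfect obstruction theory with
\[
T^{\vir}=T_{\mathcal A}-\kappa\,\Omega_{\mathcal A},\qquad K_{\vir}^{1/2}=K_{\mathcal A}\otimes\kappa^{\dim\mathcal A/2}.
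\]
As in \cite{O1}, we put
\begin{gather*}
\mathrm{DT}=\int_{[X]^{\vir}}1,\qquad \chi_y=\chi\big(X,\mathcal O^{\vir}\otimes K_{\vir}^{1/2}\big),\\
\mathrm{Ell}=\chi\Big(X,\mathcal O^{\vir}\otimes K_{\vir}^{1/2}\otimes\bigotimes_{n\ge1}\operatorname{Sym}_{q^n}\big(T^{\vir}+(T^{\vir})^\vee\big)\Big).
\end{gather*}
They are defined by virtual localization to $X^S$ \cite{GP,Qu}, and evaluated at $s$ or $\exp s$. As usual for stacks, fixed loci are taken after a finite cover of $S$ \cite{AKLPR}. For an orbifold, Ell is the Euler characteristic written above, not the orbifold elliptic genus.

\subsection{The contribution of a pole.}
We use the notation of Section \ref{attached}. Over $U^\circ=U\cap V^s$, the map $\sigma\mapsto\sigma v$ makes $F$ a subbundle of $E$. By \eqref{orth}, $\tau$ is a section of $(E/F)^\vee$ with zero locus $C_P$. Let $[C_P]^{\vir}\in A_*^L(C_P)$ be its localized Euler class \cite[Section 14.1]{Fu}, and put $r=\dim E-\dim F$.

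For $b\in\C$ define
\[
\vartheta_b(x)=\begin{cases}\vartheta(b+x)&\text{if }b\not\equiv0,\\ \vartheta(b+x)/x&\text{if }b\equiv0.\end{cases}
\]
This is holomorphic and invertible at $x=0$. With $b_i=\rho_i(P)+R_i$, set
\[
\Theta_P(u,\ep,\delta)=\prod_i\frac{\vartheta_{d-b_i}(\delta-\ep-\rho_i(u))}{\vartheta_{b_i}(\ep+\rho_i(u))}\prod_a\frac{\vartheta_{a(P)}(a(u))}{\vartheta_{d-a(P)}(\delta-a(u))},
\]
where $a$ runs over all $\dim G$ weights of $\fg$. This germ is holomorphic and $W_P$-invariant, and it does not depend on the lift of $P$ to $\ft$. Let $D$ act on $E$ with weight $\ep-\delta$, so that the map $(v,\sigma)\mapsto\sigma v$ is equivariant. Separating the factors that vanish at $P$ gives
\begin{equation}\label{factor}
Z_{\ep,\delta}(P+u)=(-1)^r\,\Theta_P\,\Delta\,\frac{e(E)}{e(N)}.
\end{equation}
Define
\[
I_P=\int_{[C_P/L]}\Theta_P(u,0,0)\cap[C_P]^{\vir}.
\]

\begin{lem}\label{fixed}
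$I(X)=|W|^{-1}\sum_{P\in\mathfrak M}|W_P|\,I_P$.
\end{lem}
\begin{proof}
A point of $X$ is fixed when the stabilizer in $G\times S$ of a representative surjects onto $S$. The identity component of this stabilizer is then a torus isogenous to $S$. After conjugation its Lie algebra contains $(P_0,s)$ for some $P_0\in\ft$, which is unique up to $W$. With the notation of the case of DT, $X^S$ is therefore the disjoint union of the stacks $[C_{P_0}/G_{P_0}]$ over $P_0\in\ft/W$ (compare \cite{BF,AKLPR}). They are proper by Lemma \ref{support}.

For $\chi_y$ and Ell we apply to each of them the virtual Kawasaki formula \cite{To}. It expresses a virtual Euler characteristic as an integral over the virtual class of the inertia stack. The integrand is the virtual Todd class times the Chern character of the trace, divided by that of $\Lambda_{-1}$ of the virtual conormal bundle. The formula applies because a quotient Deligne--Mumford stack with projective coarse space embeds in a smooth proper one \cite{Kr}.

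The inertia stack decomposes according to the conjugacy class of an element $\zeta\in G_{P_0}$ of finite order, which we may take in $T$. Let $P=\zeta\exp P_0\in\mathbb T$. Since $P_0$ is a rational linear function of $s$, the choice of $s$ implies that $H_P$ is generated by $\zeta$ and the torus attached to $P_0$. Conversely, every $P\in\mathbb T$ with $C_P\neq\emptyset$ has a unique decomposition of this form, because $\mathcal W_P$ spans $\ft^\vee$.

In all three cases, then, $I(X)$ is a sum over $P\in\mathfrak M/W$ of integrals over $[C_P/\widehat L]$, where $\widehat L$ is the full centralizer of $H_P$ in $G$. The fixed parts of $T_{\mathcal A}=V-\fg$ and of $\kappa\Omega_{\mathcal A}$ are $U-\operatorname{Lie}L$ and $(E/F)^\vee$. So the virtual class is $[C_P]^{\vir}$.

To find the integrand, take a Chern root $a$ of $T_{\mathcal A}$ with equivariant weight $x=b+a$. If $b\not\equiv0,d$, it contributes $\vartheta(d-x)/\vartheta(x)$. This is clear for DT. For $\chi_y$ it is the identity
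\[
e^{d/2-x}\,\frac{1-e^{x-d}}{1-e^{-x}}=\frac{\vartheta(d-x)}{\vartheta(x)},
\]
and for Ell the symmetric powers supply the infinite products. If $b\equiv0$, the root belongs to the fixed tangent bundle and the contribution is multiplied by $a$. If $b\equiv d$, then $-a$ is a root of the fixed obstruction bundle and the contribution is divided by $-a$. The product over $V-\fg$ is $\Theta_P(u,0,0)$.

Finally $[\widehat L:L]=|\operatorname{Stab}_W(P)|/|W_P|$. The $W$-orbit of $P$ thus contributes $|W_P|I_P/|\operatorname{Stab}_W(P)|$, which gives the formula.
\end{proof}

\subsection{Statement of the result.}
Let $\gamma_r(u)$ be the homogeneous part of degree $r$ of
\[
\prod_{a\text{ weight of }E}(1-a(u))\Big/\prod_{a\text{ weight of }F}(1-a(u)),
\]
with $\gamma_r=0$ if $r<0$. Define the germ
\begin{equation}\label{natural}
Z_P^\natural(P+u)=\Theta_P(u,0,0)\,\Delta(u)\,\gamma_r(u)\Big/\prod_{\rho\in\mathcal W_P}\rho(u).
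\end{equation}
It has no poles along root hyperplanes, and it equals $Z$ if $F=0$.

\begin{theorem}\label{main}
Assume \textup{(H1)} and \textup{(H2)}, and let $I$ be any of $\mathrm{DT}$, $\chi_y$ and $\mathrm{Ell}$.
\begin{enumerate}
\item For every $P\in\mathfrak M$, the sum \eqref{sum} is holomorphic at $\ep=\delta=0$, with value $\Res_P=|W_P|\,I_P$. In particular $\Res_P=0$ if $C_P$ is empty, and
\[
I(X)=\frac1{|W|}\sum_{P\in\mathfrak M}\Res_P.
\]
\item If $\mathfrak A_P$ is projective, then $\Res_P=\JK_P^{\mathfrak A_P}(Z,\eta)$.
\item If $\xi$ is regular, every term of \eqref{sum} with $P'$ on a root hyperplane is zero. If moreover $\mathcal W_P$ is projective, then $\Res_P=\JK_P^{\mathcal W_P}(Z_P^\natural,\eta)$.
\end{enumerate}
\end{theorem}

\begin{rem}
Under the assumptions of \cite{O1} we have $Z_P^\natural=Z$ at all the poles that contribute, and (3) recovers the formula of that paper. For the two genera this requires $G$ to act freely on $V^{ss}$. Otherwise there are further poles on $T$, which must be included (Section \ref{orbifold}).
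\end{rem}

\subsection{Proof of the formula.}
Regard $(v,\sigma)\mapsto\sigma v$ as a section $\psi$ of the trivial bundle $E$ on $N$. Let $c=e(E,\psi)\in A_*^{L\times D}(Y)$ be its localized Euler class, so that $\bar c=e(E)$.

We use two standard properties of localized Euler classes \cite[Sections 6.3, 14.1]{Fu}. They commute with proper pushforward. If the section lies in a subbundle $E'\subset E$, then $e(E,\psi)=e(E/E')\cap e(E',\psi)$.

\begin{lem}\label{cosection}
The image of $c$ in $A_*^L(Y^{ss})$ is the pushforward of $(-1)^r[C_P]^{\vir}$ from $C_P\times0$.
\end{lem}
\begin{proof}
On $U^\circ\times F$, the section $\psi$ is the tautological section of the subbundle $F\subset E$. Suppose first that $\tau$ vanishes identically. Then $C_P=U^\circ$, and $Y^{ss}=U^\circ\times0$ by Lemma \ref{support}. Both classes equal $e(E/F)\cap[U^\circ]$.

Otherwise, let $\beta:\widetilde N\to N^{ss}$ be the blowup of the zero scheme of $\tau$, with exceptional divisor $\Xi$. Then $\tau$ induces a surjection $E\to\mathcal O(-\Xi)$. By \eqref{orth}, $\psi$ is a section of its kernel $E'$. On $Y^{ss}$ we get
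\[
c=\beta_*\big(c_1(\mathcal O(-\Xi))\cap e(E',\psi)\big)=-\beta_*\big(\Xi\cdot e(E',\psi)\big).
\]
The class $\Xi\cdot e(E',\psi)$ is defined on $\Xi\cap\beta^{-1}(Y^{ss})$. By Lemma \ref{support}(2), this set lies over $C_P\times0$. So the class can be computed over the open neighbourhood $U^\circ\times F$ of $C_P\times0$.

There $\widetilde N$ is $\widetilde U\times F$, where $\widetilde U$ is the blowup of $U^\circ$ along the zero scheme of $\tau$. Let $\Xi_0$ be its exceptional divisor. We have $F\subset E'$ by \eqref{orth}, so $e(E',\psi)=e(E'/F)\cap[\widetilde U\times0]$. Consequently
\[
c=-\beta_*\big(e(E'/F)\cap[\Xi_0]\big).
\]
On $\widetilde U$, the section $\tau$ is the canonical section of the line subbundle $\mathcal O(\Xi_0)\subset(E/F)^\vee$. The quotient is $(E'/F)^\vee$, of rank $r-1$. Hence
\[
[C_P]^{\vir}=\beta_*\big(e((E'/F)^\vee)\cap[\Xi_0]\big)=(-1)^{r-1}\beta_*\big(e(E'/F)\cap[\Xi_0]\big).
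\]
Comparing the last two formulae proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By \eqref{factor},
\[
\Sigma_P(\ep,\delta)=(-1)^r\big\langle\Theta_P\,\bar c\,\Delta\big\rangle_N.
\]
Each homogeneous component $\Theta_m$ of $\Theta_P$ is an $L\times D$-equivariant class. Apply Proposition \ref{integration} to $\Theta_m\cap c$, with $Q=Y$ and $C=C_P\times0$. Its hypotheses hold by Lemmas \ref{support} and \ref{cosection}, with
\[
c_0=(-1)^r\,\Theta_m(u,0,0)\cap[C_P]^{\vir}.
\]
By (R4), $\Sigma_P$ is holomorphic at the origin, with value $|W_P|I_P$. Lemma \ref{fixed} gives the formula for $I(X)$.

(2) Apply (R3) and (R4) with $M=N$.

(3) Suppose that $\xi$ is regular. Let $S\times D$ act on $V$ with weights $R_i+\ep$, and give the zero potential the weight $d+\delta$. These data satisfy (H1) and (H2), and their integrand is $Z_{\ep,\delta}$. Take $(\ep,\delta)$ very general, and let $P'$ be a pole on a root hyperplane.

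The weights through $P'$ do not span $\ft^\vee$. Indeed, if they did, $P'$ would be independent of $\delta$, and it could not satisfy $\alpha(P')\equiv d+\delta$. Thus $C_{P'}=\emptyset$. Parts (1) and (2) for the new data show that the residue at $P'$ is zero.

Finally, suppose that $\mathcal W_P$ is projective. Then $U$ is its own null cone. By Lemma \ref{support}(1) and regularity, its $L$-semistable locus is $U^\circ$. The pushforward of $[C_P]^{\vir}$ to $U^\circ$ is $e((E/F)^\vee)\cap[U^\circ]=\gamma_r\cap[U^\circ]$. Apply Proposition \ref{integration}, with $U$ in place of $N$, $Q=U$ and $C=U^\circ$, to the classes $\Theta_m\gamma_r\cap[U]$. Together with (R3), it gives $|W_P|I_P=\JK_P^{\mathcal W_P}(Z_P^\natural,\eta)$.
\end{proof}

For homogeneous potentials it is enough that the invariants be defined.

\begin{cor}\label{homog}
Assume \textup{(H1)}, that $\varphi$ is a homogeneous polynomial of degree $m$, and that $X^S$ is proper. Then $I(X)$ is the limit for $t\to0$ of the sum in Theorem \ref{main}(1), formed with $R_i+t$ and $d+mt$ in place of $R_i$ and $d$.
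\end{cor}
\begin{proof}
Enlarge $S$ by the dilations of $V$. The fixed locus of the larger torus in $V\git G$ lies over the origin of $\operatorname{Spec}\C[V]^G$, so (H2) holds for it. Virtual localization for the dilations on the proper stack $X^S$ shows that the invariant for the larger torus specializes to $I(X)$ at $t=0$.
\end{proof}

\section{Applications and examples.}\label{ex}
Unless we say otherwise, $S=\C^*$, $s=1$ and $I=\mathrm{DT}$. For $G=GL_n$ we take $\xi=\det$.

\subsection{Example: the root hyperplanes cannot be ignored.}
Let $G=GL_2$ and $V=\C^2\oplus\C^2$, with R-charges $0$ and $1$ on the two summands. Take $\varphi=0$ and $d=1$. Then $X$ is a reduced point, and
\[
Z=\frac{-(u_1-u_2)^2}{1-(u_1-u_2)^2}\cdot\frac{(1-u_1)(1-u_2)}{(1+u_1)(1+u_2)}.
\]
The residues at $(0,0)$ and $(-1,-1)$ vanish. At $(0,-1)$, in the coordinates $x=u_1$ and $y=u_2+1$, we have
\[
Z=\frac{g(x,y)}{(x-y)\,y},\qquad g(0,0)=1,
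\]
and the point $(-1,0)$ is symmetric to it.

The flag formula of \cite{O1}, with the weights $u_1,u_2$ alone, takes the residue first in $u_1$ if $\eta_1>\eta_2$, and first in $u_2$ if $\eta_2>\eta_1$. In either case one of the two points gives $0$ and the other gives $1$. The result is $1/2$, so that formula is false without assumption (b).

Theorem \ref{main}(2) includes the charge $u_1-u_2$ at $(0,-1)$. Since $\eta$ lies in the cone spanned by $u_1-u_2$ and $u_2$, each point gives $1$, and $\mathrm{DT}=1$.

\subsection{Example: the deformation cannot be avoided.}
Let $G=GL_2$ act on $V=\C^2\oplus\mathfrak{sl}_2\oplus\C$, trivially on the last summand, and take R-charges $0,1,-1$. A point $(v,A,z)$ is semistable when $v$ and $Av$ are independent. The action on such points is free, and $V\git G=\mathbb A^2$ with coordinates $\det A$ and $z$, of weights $2$ and $-1$.

The potential $\varphi=z\det A$ has weight $d=1$. Its critical locus is one reduced point, so all three invariants equal $1$. However, the zero weight of $\mathfrak{sl}_2$ contributes the factor $\vartheta(d-1)=0$ to the numerator of $Z$. Thus $Z$ is identically zero, and no choice of contour or of charges can recover the invariants from it.

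At $P=(0,-1)$ the list $\mathfrak A_P=(u_1,\,u_2-u_1,\,u_1-u_2)$ is not projective, but $\mathcal W_P=(u_1,\,u_2-u_1)$ is. Here $r=0$ and $\Theta_P(0,0,0)=1$. Theorem \ref{main}(3) gives $\Res_P=1$, and likewise at $(-1,0)$, as it should.

\subsection{Example: properness of $X$ is not enough.}
Let $G$ be trivial and $V=\C^2$, with coordinates $x,y$ of weights $0,1$. Let $\varphi=y\,p(x)$, where $p$ has $n$ roots, all simple. Then $X$ consists of $n$ reduced points and $\mathrm{DT}=n$, while the weights and $d=1$ do not depend on $n$. So without (H2) no formula in terms of these data exists, even when $X$ is proper.

\subsection{Example: an orbifold.}\label{orbifold}
Let $G=\C^*$ act on $\C^2$ with weights $1,2$ and R-charges $0$. Take $\xi=1$ and $\varphi=0$, so that $X=\mathbb P(1,2)$. For $\chi_y$ the poles are $0$ and $\pi i$, with residues $-\frac32\cosh\frac d2$ and $-\frac12\cosh\frac d2$. Both are needed to obtain
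\[
\chi_y=-e^{-d/2}\big(\chi(\mathcal O)-e^d\chi(\Omega)\big)=-2\cosh\tfrac d2.
\]

\subsection{Complete intersections in singular quotients.}
Let $V_0$ be a representation of $G$ with projective weights, and let $f_j$ be semi-invariants of weights $\xi^{m_j}$ with $m_j>0$. Suppose that their common semistable zeros are stable and that the $f_j$ are transversal there. Put
\[
V=V_0\oplus\bigoplus_j\xi^{-m_j},\qquad\varphi=\sum_jp_jf_j,
\]
where the new coordinates $p_j$ have R-charge $1$ and $V_0$ has R-charge $0$. Then (H1) and (H2) hold, and $X$ is the complete intersection $\{f_j=0\}$, with trivial $S$-action. By Theorem \ref{main}, $\mathrm{DT}=|W|^{-1}\JK_0(Z,\eta)$, whether or not $V_0$ has strictly semistable points.

For instance, let $GL_2$ act on binary quartics. The quartic $x^2y^2$ is strictly semistable, and this cannot be cured by changing the character $\det$ to another one with semistable points. Let $f$ be the quadratic invariant, of weight $\det^4$. Its semistable zeros are the equianharmonic quartics. They form one orbit, with stabilizer of order $12\cdot4=48$. The part of $Z$ of degree $-2$ at the origin is
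\[
\frac{-(u_1-u_2)^2}{8u_1u_2(3u_1+u_2)(u_1+3u_2)}=-\frac1{24\,u_1u_2}+\frac{2}{3(3u_1+u_2)(u_1+3u_2)}.
\]
The formula gives $\frac12\big(-\frac1{24}+\frac1{12}\big)=\frac1{48}$, the degree of $X$.

\subsection{Quot schemes of $\mathbb A^3$.}
Let $G=GL_n$, $V=\mathfrak{gl}_n^{\oplus3}\oplus(\C^n)^{\oplus\ell}$ and $\varphi=\operatorname{Tr}A_1[A_2,A_3]$. Then $\xi$ is regular and $X=\operatorname{Quot}_{\mathbb A^3}(\mathcal O^{\oplus\ell},n)$; see \cite{FMR}. Give the matrices positive R-charges $R_1,R_2,R_3$ and the vectors R-charge $0$, so that $d=R_1+R_2+R_3$. Condition (H2) holds, because the invariants are generated by traces of words in the matrices and these have positive weight.

For $n\ge4$ the point
\[
P=(0,\,-R_1,\,-R_1-R_2,\,-d,\,0,\dots,0)
\]
is a stable isolated intersection of weight hyperplanes, and it lies on the root hyperplane $u_1-u_4=d$. So assumption (b) fails for every choice of the $R_i$.

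Theorem \ref{main}(3) applies for all $n$. Indeed, every $\mathcal W_P$ is projective, because its elements are positive on $(1,\dots,1)-P$. Combined with the evaluation of the invariants in \cite{FMR}, it gives
\[
\sum_{n\ge0}\frac{t^n}{n!}\sum_{P\in\mathfrak M}\JK_P^{\mathcal W_P}(Z_P^\natural,\eta)
=\mathsf M\big((-1)^\ell t\big)^{-\ell\frac{(R_1+R_2)(R_1+R_3)(R_2+R_3)}{R_1R_2R_3}},
\]
where $\mathsf M$ is the MacMahon function. The corresponding identity for $Z$ was checked numerically for small $n$ in \cite{O1}.

For the full torus $S=(\C^*)^{3+\ell}$, the fixed points of $X$ are the $\ell$-coloured plane partitions \cite{FMR}. By Theorem \ref{main}(1), $\Res_P$ vanishes unless the coordinates of $P$ list the boxes of such a partition. This gives a geometric proof of the classification of poles in \cite{BBPT}.

\appendix
\section{The integral over a Borel orbit.}
\begin{lem}\label{borel}
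Let $M\subset N$ be a $B$-stable subspace with projective weights. Let $v\in M$ be stable for $L$, with stabilizer $\Gamma$, and let $g$ be the $T$-equivariant class of $O=\overline{Bv}$ in $M$. For every generic $\eta'$ sufficiently close to $\xi$,
\[
\int_{M\git_{\eta'}T}g\Delta_+=\frac1{|\Gamma\cap B|}.
\]
\end{lem}
\begin{proof}
Choose a maximal compact subgroup $K\subset L$ such that $T_c=K\cap T$ is a maximal torus of $K$, and a $K$-invariant Hermitian product on $N$. Put $\mathfrak p=i\operatorname{Lie}K$ and $\mathfrak a=\mathfrak p\cap\ft$. The moment map is
\[
\mu:N\to\mathfrak p^\vee,\qquad\mu(v')(h)=\langle hv',v'\rangle.
\]
We extend covectors on $\mathfrak a$ by zero on the root spaces, so that $\xi$ is a $K$-invariant element of $\mathfrak p^\vee$.

By the Kempf--Ness theorem \cite[Section 6]{Ki}, $\mu^{-1}(\xi)$ consists of semistable points and meets $Lv$ in one $K$-orbit. The stabilizers of points of that orbit lie in $K$. Since $L=BK$, we may move $v$ within $Bv$ and assume that $\mu(v)=\xi$ and $\Gamma\subset K$.

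The orbit $Bv$ is closed in $Lv$, which is closed in $N^{ss}$. So $O\setminus Bv$ consists of unstable points. If $bv\in Kv$ with $b\in B$, then $b\in K\cap B=T_c$. Hence
\begin{equation}\label{one}
O\cap\mu^{-1}(\xi)=T_cv.
\end{equation}

Write $B=T_cB'$, where $B'$ has Lie algebra $\mathfrak b'=\mathfrak a\oplus\mathfrak n$ and $\mathfrak n$ is the sum of the positive root spaces. The map $x\mapsto x+x^*$ identifies $\mathfrak b'$ with $\mathfrak p$. Since $\mu$ is constant on $Kv$, the derivative at $1$ of the map $B'\to\mathfrak p^\vee$, $b\mapsto\mu(bv)$, is the bilinear form
\begin{equation}\label{form}
(x,y)\longmapsto\operatorname{Re}\big\langle(y+y^*)v,\,(x+x^*)v\big\rangle
\end{equation}
on $\mathfrak b'$. It is positive definite, because $\Gamma$ is finite.

The map $\mu$ is proper on $M$, since the weights of $M$ are projective. By \eqref{one} and the inverse function theorem, for $\eta'$ near $\xi$ the set $O\cap\mu^{-1}(\eta')$ is a single $T_c$-orbit. Its preimage in $B$ is a single coset $T_cb$, with $b\in B'$ near $1$.

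Now $M\git_{\eta'}T$ is the compact orbifold $\{v'\in M:\mu(v')|_{\mathfrak a}=\eta'\}/T_c$, and $g$ is the class of $O\git_{\eta'}T$ in it. The components of $\mu$ along $\mathfrak n$ form a section of the orbibundle whose fibre is the real dual of $\mathfrak n$. We identify this fibre with $\mathfrak n$ by a $T_c$-invariant inner product. With the complex orientation, the Euler class of the bundle is $\Delta_+$.

On $O\git_{\eta'}T$ the section vanishes only at the image of $bv$. Near this point $O\git_{\eta'}T$ is the quotient of the manifold $T\backslash B$ by $\Gamma\cap B$. In this chart the section has one zero, and the tangent space there is $\mathfrak b'/\mathfrak a=\mathfrak n$. As $\eta'$ tends to $\xi$, the derivative of the section tends to the Schur complement of the $\mathfrak a$-block of \eqref{form}, which is positive definite. So the zero is transversal of index $+1$, and the integral is $1/|\Gamma\cap B|$.
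\end{proof}

\end{document}
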